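# Weak-Instrument Inference with a Conservative Covariance Matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies identification-robust testing when the estimated covariance of the moments and their Jacobian is only an upper bound on the true covariance, as in design-based inference with heterogeneous effects. The Anderson–Rubin test survives this overestimation, but its efficient refinements do not. With $k$ moments and $p$ parameters, the size of Kleibergen's score test equals the probability that a $\chi^2_k$ variable exceeds the $\chi^2_p$ critical value. The size of the conditional likelihood ratio test tends to one as $k$ grows. A corrected score test is valid for every covariance below the bound and every strength of identification. In the Gaussian model with one parameter, it attains the minimax separation rate without knowledge of instrument strength or heterogeneity. The exact asymptotic power envelope of valid tests is also derived. Full efficiency is possible if and only if the concentration parameter grows faster than $k^{3/2}$, whereas growth faster than $k$ suffices when the covariance is known. This cost is paid even when effects are in fact homogeneous.

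**Keywords:** Weak instruments; Design-based inference; Conservative variance estimation; Conditional likelihood ratio test; Power envelope.

**JEL codes:** C12, C26, C36.

## 1 Introduction

Consider a researcher who has several randomized instruments and wants to learn about the units, or the historical period, actually observed. Two familiar problems arise together. The instruments may be weak, which calls for an identification-robust test. Their effects may also vary across observations, in which case the usual covariance estimator converges to a matrix larger than the true covariance. Each problem has a standard answer. The first is handled by the score (K) test of Kleibergen (2002, 2005) or the conditional likelihood ratio (CLR) test of Moreira (2003). The second is normally tolerated, because overestimating a covariance makes a Wald test conservative.

These answers cannot simply be combined. The K and CLR tests use the covariance matrix to make the estimated Jacobian independent of the moments. An upper bound on that matrix need not have the right off-diagonal block, and then independence fails. The test of Anderson and Rubin (1949), AR below, ignores the Jacobian and remains valid, but it is inefficient in overidentified models. This leaves the question of whether a valid test can be efficient, and how strong the instruments must be for that to happen. To my knowledge the question has not been settled. This paper settles it in the canonical Gaussian model of weak identification.

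The first result concerns existing tests. A nominal 5% K test of one parameter has size 14.7% with two instruments, 57.2% with five and 95.4% with ten. The size of the CLR test tends to one with the number of instruments, even when the relative error of the covariance bound tends to zero.

The second result is a replacement. Any error in the off-diagonal block forces the variance of the moments to be overstated, and this makes the AR statistic too small. The AR statistic therefore bounds the bias of the score. Adding that bound to the critical value gives a closed-form test that is valid at every identification strength.

The third result is optimality. Let $\lambda$ denote the concentration parameter. The corrected test attains the minimax separation rate for all $k$ and $\lambda$. When $\lambda/k^{3/2}\to r\in(0,\infty)$, the best one-sided power against an alternative $h$ standard errors from the null converges to
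$$
\Phi\Big(\min_{b}\sqrt{(h-b)^2+r^2b^4/2}-z_\alpha\Big).
$$
If $k\ll\lambda\ll k^{3/2}$, the K test is fully efficient under a known covariance. Yet no test that is valid under a covariance bound can guarantee power above its level against the same alternatives.

Section 2 derives the model from a randomized experiment, and Section 3 discusses earlier work. Section 4 gives the setup and the size results. Sections 5 and 6 present the corrected test and the power theory. Proofs are in the Appendix.

## 2 Motivation

Take $k$ sites with $n\ge2$ units each. Unit $i$ in site $j$ receives an instrument $W_{ij}\in\{-1,1\}$ by an independent fair coin. Let $X_{ij}$ be the treatment, $Y_{ij}$ the outcome, and $U_{ij}:=Y_{ij}-\theta_0X_{ij}$. Because the instrument is binary, the potential outcomes can be written as
$$
(U_{ij},X_{ij})^\top=\mathbf a_{ij}+W_{ij}\mathbf b_{ij},
$$
with fixed vectors $\mathbf a_{ij},\mathbf b_{ij}\in\mathbb R^2$. Set $V_{ij}:=W_{ij}(U_{ij},X_{ij})^\top$ and
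$$
(S_j,T_j)^\top:=n^{-1/2}\sum_iV_{ij},\qquad(\nu_j,\mu_j)^\top:=n^{-1/2}\sum_i\mathbf b_{ij}.
$$
The moment condition $\nu=0$ says that the site-level Wald ratios equal $\theta_0$. The alternative $\nu=\delta\mu$ says that they equal $\theta_0+\delta$.

Over the randomization, $(S_j,T_j)$ has mean $(\nu_j,\mu_j)$ and covariance $n^{-1}\sum_i\mathbf a_{ij}\mathbf a_{ij}^\top$. The sample covariance of the $V_{ij}$ is unbiased for this matrix plus the within-site covariance of the effects $\mathbf b_{ij}$. The added term is positive semidefinite, and its off-diagonal entry can have either sign. Normalize the estimable sum to $I_2$. The following lemma exhibits populations in which the unit-level data say nothing about how the sum is split, beyond what $(S,T)$ says.

**Lemma 1.** *Fix $(\nu_j,\mu_j)$ and $0\preceq\Sigma_j\preceq I_2$ for each site. Draw $\mathbf a_{ij}\sim N(0,\Sigma_j)$ and $\zeta_{ij}\sim N(0,I_2-\Sigma_j)$ independently, and put*
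$$
\mathbf b_{ij}:=n^{-1/2}(\nu_j,\mu_j)^\top+\zeta_{ij}-\bar\zeta_j .
$$
*Every population so drawn has the prescribed $(\nu,\mu)$. Over the population draw and the randomization, the pairs $(S_j,T_j)$ are independent $N((\nu_j,\mu_j),\Sigma_j)$. The observed data are a function of $(S,T)$ and of an independent vector whose law does not depend on $\nu$, $\mu$ or the $\Sigma_j$.*

Lemma 1 is the reason for studying a Gaussian model whose covariance is known only to lie below the identity. It will also transfer the impossibility results from that model to tests that use all of the unit-level data.

## 3 Related literature

The closest literature is that on weak instruments. Andrews, Moreira and Stock (2006) show that the CLR test is nearly optimal among invariant similar tests when the reduced-form covariance is known. I. Andrews (2016) studies combinations of the AR and K statistics in GMM. Chao and Swanson (2005), Andrews and Stock (2007) and Mikusheva and Sun (2022) identify $\lambda/\sqrt k$ as the quantity governing consistency with many instruments. Evdokimov and Kolesár (2018) and Yap (2024) allow heterogeneous effects. There the unobserved unit-level heterogeneity is treated as random, so leave-out methods remove the many-instrument bias. Here it is conditioned on.

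A second literature concerns conservative variances. The phenomenon goes back to Neyman (1923), and Abadie, Athey, Imbens and Wooldridge (2020) develop it for regression. For time-series GMM, Glinnan (2026) shows that the HAC limit exceeds the design long-run variance by a positive semidefinite matrix. Imbens and Rosenbaum (2005) and Kang, Peck and Keele (2018) give randomization-based tests of AR type. Cohen and Fogarty (2022) use the inequality of Anderson (1955) to justify conservative covariances for symmetric convex acceptance regions, and Fogarty (2026) treats one-sided tests. The acceptance regions of the K and CLR tests are not convex, so those results do not apply.

The proofs also borrow three general ideas. Spending a small part of the level on a nuisance parameter follows Berger and Boos (1994). The lower bounds use Gaussian mixtures, as in Ingster and Suslina (2003). Finally, Li (1989) showed that the $\sqrt k$ fluctuation of a sum of squares limits the adaptivity of honest confidence balls. The same fluctuation produces the exponent $3/2$ here.

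## 4 Setup and main results

### 4.1 Model and interpretation

Write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. Let $z_\alpha$ and $\chi^2_{p,\alpha}$ denote upper $\alpha$-quantiles. Throughout, $\alpha\in(0,1/2)$ and $1\le p\le k$.

**Assumption 1.** *The observations $S\in\mathbb R^k$ and $T\in\mathbb R^{k\times p}$ are jointly Gaussian with unknown means $\nu$ and $\mu$. The covariance $\Sigma$ of $(S,\operatorname{vec}T)$ is unknown and satisfies $0\preceq\Sigma\preceq I$.*

Here $S$ is the standardized moment and $T$ is the orthogonalized Jacobian, both computed with the conservative covariance. The classical model is the case $\Sigma=I$. The null hypothesis is $\nu=0$. A possibly randomized test $\varphi(S,T)$ is called *valid* if
$$
\sup_{\mu}\ \sup_{0\preceq\Sigma\preceq I}\mathbb E_{0,\mu,\Sigma}\,\varphi\le\alpha ,
$$
and the left side is its *size*.

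To connect the model to GMM, let $\bar g\in\mathbb R^k$ be the sample moment at the hypothesized parameter. Let $\bar G$ be its Jacobian, with columns $\bar G_1,\dots,\bar G_p$.

**Assumption 2.** *The dimensions $k$ and $p$ are fixed. As $n\to\infty$,*
$$
\sqrt n\big(\bar g-\mathbb E\bar g,\ \operatorname{vec}(\bar G-\mathbb E\bar G)\big)\Rightarrow N(0,\Omega),
$$
*and an estimator $\widehat\Omega$ converges in probability to a positive definite matrix $\Omega^+\succeq\Omega$.*

Assumption 2 places no restriction on $\mathbb E\bar G$, so identification may be strong, weak or absent. For independent observations with unequal means, the sample covariance has the stated property under the usual moment and convergence conditions. For time series, it holds for the centered HAC estimator when the conditions of Glinnan (2026, Proposition 1 and Theorem 2) are imposed on the stacked moments and derivatives.

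Partition $\widehat\Omega$ conformably and define
$$
S:=\sqrt n\,\widehat\Omega_{gg}^{-1/2}\bar g,\qquad
D_j:=\sqrt n\,\widehat\Omega_{gg}^{-1/2}\big(\bar G_j-\widehat\Omega_{jg}\widehat\Omega_{gg}^{-1}\bar g\big),\qquad
T:=\frac{[D_1,\dots,D_p]}{\|\widehat\Psi\|^{1/2}},
\tag{1}
$$
where $\widehat\Psi$ is the covariance of $(D_1,\dots,D_p)$ implied by $\widehat\Omega$. After centering, $(S,T)$ has a Gaussian limit with covariance below $I$. No Kronecker structure is needed for this reduction, because a covariance bound can always be enlarged.

### 4.2 Size of conditional tests

Let $P_T$ be the projection on the column space of $T$. The K test rejects when $K:=|P_TS|^2>\chi^2_{p,\alpha}$. For $p=1$, the CLR test rejects when
$$
LR:=\tfrac12\Big(|S|^2-|T|^2+\sqrt{(|S|^2-|T|^2)^2+4(S^\top T)^2}\Big)
$$
exceeds its conditional $1-\alpha$ quantile given $T$, computed under $\nu=0$ and $\Sigma=I$.

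**Theorem 1.** *Under Assumption 1:*

*(i) The size of the K test equals $\Pr(\chi^2_k>\chi^2_{p,\alpha})$.*

*(ii) Let $p=1$ and $k\to\infty$, and let $\varepsilon_k\in(0,1]$ satisfy $\varepsilon_k\sqrt k\to\infty$. There are null distributions with $|\mu|^2=3k/\alpha$ and $(1-\varepsilon_k)I\preceq\Sigma\preceq I$ under which the K and CLR tests both reject with probability tending to one.*

At the 5% level, the first-stage statistic $|T|^2/k$ in part (ii) is about 61. The failure would therefore pass the usual screens for weak instruments. The theorem does not determine the size of the CLR test for a fixed small $k$.

The difficulty extends beyond these two statistics. Conditional tests are designed to have rejection probability $\alpha$ at every $\mu$ when $\Sigma=I$. That property is itself restrictive.

**Proposition 1.** *Let $p=1$, and let $\varphi$ be a valid test with $\mathbb E_{0,\mu,I}\varphi=\alpha$ for all $\mu$. Then there is a fixed $w\in\mathbb R^k$ such that*
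$$
\frac{\partial}{\partial\delta}\,\mathbb E_{\delta\mu,\mu,I}\,\varphi\,\Big|_{\delta=0}=w^\top\mu\qquad\text{for all }\mu .
$$

Thus a valid similar test whose power initially rises with $\delta$ at $\mu$ must have power initially falling below $\alpha$ at $-\mu$.

## 5 A corrected score test

The construction is easiest to see when $p=1$. Put $\Lambda:=I-\Sigma\succeq0$, with blocks $\Lambda_{SS},\Lambda_{ST},\Lambda_{TT}$. Under the null, $\mathbb E\,S^\top T=-\operatorname{tr}\Lambda_{ST}$ and $\mathbb E|S|^2=k-\operatorname{tr}\Lambda_{SS}$. The Cauchy–Schwarz inequality gives
$$
|\operatorname{tr}\Lambda_{ST}|\le\sqrt{\operatorname{tr}\Lambda_{SS}\,\operatorname{tr}\Lambda_{TT}}\le\sqrt{k\operatorname{tr}\Lambda_{SS}} .
\tag{2}
$$
The score can therefore have a large bias only if the AR statistic $|S|^2$ tends to fall well short of $k$.

For general $p$, choose $\eta\in(0,\alpha)$ and set
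$$
t:=\sqrt{2\log(2/\eta)},\qquad c:=\sqrt{\chi^2_{p,\alpha-\eta}},\qquad u:=2\sqrt p+t,\qquad R:=\sqrt k+\sqrt{p+1}+t .
$$
Let $\sigma_{\min}(T)$ be the smallest singular value of $T$. The *corrected score test* $\varphi_\eta$ rejects if $|S|>R$. It also rejects if $|S|\le R$, $\sigma_{\min}(T)>0$ and
$$
\sqrt K>c+\frac{cu+R\sqrt{R^2-|S|^2}}{\sigma_{\min}(T)} .
\tag{3}
$$

**Theorem 2.** *Under Assumption 1, $\varphi_\eta$ is valid for all $k$ and $p$. Under Assumption 2 and $\sqrt n\,\mathbb E\bar g\to0$, the rejection probability of $\varphi_\eta$ applied to (1) has limit superior at most $\alpha$.*

When $k$ is fixed and identification is strong, the correction in (3) vanishes, and (3) becomes the K test at level $\alpha-\eta$. When identification is very weak, the test relies on the AR criterion $|S|>R$. Its cutoff exceeds the usual AR cutoff, which costs power but does not change the rates below.

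## 6 Optimal power

This section takes $p=1$. Alternatives have the form $\nu=\delta\mu$, and $|\mu|^2$ is the concentration parameter. If $\mu$ were known and $\Sigma=I$, the efficient statistic $S^\top\mu/|\mu|$ would be normal with unit variance and mean $\pm|\nu|$. Hence $|\nu|$ measures the distance from the null in standard errors.

### 6.1 The minimax separation rate

For $m,\rho>0$ and $0\le\omega\le k$, define
$$
\mathcal A(m,\rho,\omega):=\big\{(\delta\mu,\mu,\Sigma):\ |\mu|\ge m,\ |\delta\mu|\ge\rho,\ 0\preceq\Sigma\preceq I,\ \operatorname{tr}\Lambda_{SS}\le\omega\big\}.
$$
The parameter $\omega$ limits the heterogeneity under the alternative only. Validity is still required for every $\Sigma\preceq I$. Put
$$
\Delta:=\sqrt k+\omega,\qquad\rho^\star:=\min\Big\{\sqrt\Delta,\ 1+\frac{\sqrt{k\Delta}}{m}\Big\}.
$$

**Theorem 3.** *Let $\gamma\in(0,1)$. There are positive constants $C_0=C_0(\alpha,\eta,\gamma)$ and $c_0=c_0(\gamma)$ such that, for all $k$, $m$ and $\omega$:*

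*(i) The test $\varphi_\eta$ has power at least $1-\gamma$ throughout $\mathcal A(m,C_0\rho^\star,\omega)$.*

*(ii) For every valid test, the infimum of the power over $\mathcal A(m,c_0\rho^\star,\omega)$ is at most $\alpha+\gamma$.*

The test uses neither $m$ nor $\omega$. The table compares $\rho^\star$ at $\omega=0$ with the separation achieved by combining the AR and K tests when $\Sigma=I$ is known.

| Concentration $\lambda=m^2$ | Covariance known | Only a bound known |
|---|---|---|
| $\lambda\le\sqrt k$ | $k^{1/4}$ | $k^{1/4}$ |
| $\sqrt k\le\lambda\le k$ | $\sqrt{k/\lambda}$ | $k^{1/4}$ |
| $k\le\lambda\le k^{3/2}$ | $1$ | $k^{3/4}/\sqrt\lambda$ |
| $\lambda\ge k^{3/2}$ | $1$ | $1$ |

In particular, when $\lambda/k$ is bounded, no valid test improves on the AR rate $k^{1/4}$.

### 6.2 The exact envelope

Rates can be replaced by exact limits at alternatives where the bound is tight. For $h>0$, let
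$$
\mathcal H(m,h):=\{(\delta\mu,\mu,I):\ \delta>0,\ |\mu|\ge m,\ \delta|\mu|\ge h\},\qquad
\pi_k(m,h):=\sup_{\varphi\text{ valid}}\ \inf_{\mathcal H(m,h)}\mathbb E\,\varphi .
$$
For $0\le r<\infty$ define
$$
d(h,r):=\min_{b\in\mathbb R}\sqrt{(h-b)^2+r^2b^4/2},
$$
and set $d(h,\infty):=h$.

**Theorem 4.** *If $k\to\infty$ and $m_k^2/k^{3/2}\to r\in[0,\infty]$, then for every $h>0$,*
$$
\pi_k(m_k,h)\to\Phi\big(d(h,r)-z_\alpha\big).
$$

The formula has a geometric reading. A null distribution can shift the signed score by $b$, but only by lowering the standardized AR statistic by at least $rb^2/\sqrt2$. The number $d(h,r)$ is the distance from the point $(h,0)$ to that parabola. For example, $d(2,1)=\sqrt{3/2}$. At the 5% level the envelope is then 0.34, compared with 0.64 under a known covariance.

Call a sequence of tests *efficient at strength $m_k$* if, for every $h>0$, its minimal power over $\mathcal H(m_k,h)$ has limit inferior at least $\Phi(h-z_{\alpha/2})+\Phi(-h-z_{\alpha/2})$. This is the power of the two-sided test that knows $\mu$.

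**Corollary 1.** *As $k\to\infty$, valid tests that are efficient at strength $m_k$ exist if and only if $m_k^2/k^{3/2}\to\infty$. In that case $\varphi_{\eta_k}$ is efficient when $\eta_k\to0$ slowly enough.*

The last result returns to the experiment of Section 2.

**Corollary 2.** *Let a test use all unit-level data from that experiment and have randomization rejection probability at most $\alpha$ in every population with $\nu=0$. Then the upper bounds on power in Theorems 3(ii) and 4 apply to it, for any $n\ge2$, with power averaged over the populations of Lemma 1.*

The alternatives in Theorem 4 correspond to populations with constant effects within each site. The loss of power comes entirely from having to protect against heterogeneous null populations. Those populations have first-stage effects of both signs, so the corollary does not cover tests that are valid only under monotonicity.

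## 7 Conclusion

A conservative covariance matrix protects the AR test but can invalidate tests that condition on an estimated Jacobian. The resulting bias can be bounded from the AR statistic, and the corrected score test does so at the best possible rate. Validity has an unavoidable price: efficiency requires the first-stage $F$ statistic to be large relative to $\sqrt k$.

The optimality results are for one parameter in the Gaussian model, and the validity result for general GMM holds $k$ fixed. Sharp power bounds with several parameters, or under monotone first stages, remain to be found.

## Appendix A: Proofs

Throughout, $e:=S-\nu$ and $E:=T-\mu$. When $p=1$, write $M:=|\mu|$ and $H:=|\nu|$. A *row covariance* is the common covariance of independent pairs $(e_j,E_j)$, $j=1,\dots,k$.

### A.1 Preliminary facts

Two published results are used.

**(F1)** (Anderson, 1955.) If $C$ is convex and symmetric about the origin, and $0\preceq\Sigma\preceq I$, then $\Pr(N(0,\Sigma)\in C)\ge\Pr(N(0,I)\in C)$.

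**(F2)** (Davidson and Szarek, 2001, Theorem II.13.) If $Z$ is an $a\times b$ matrix of independent standard normals, then $\Pr(\|Z\|\ge\sqrt a+\sqrt b+t)\le\exp(-t^2/2)$.

**Lemma 2.** *Let $Q_k=\ell_k^\top\xi+\xi^\top A_k\xi-\operatorname{tr}A_k$, where $\xi$ is standard normal of any dimension and $A_k$ is symmetric. If $\|A_k\|\to0$ and $|\ell_k|^2+2\operatorname{tr}A_k^2\to\sigma^2<\infty$, then $Q_k\Rightarrow N(0,\sigma^2)$.*

*Proof.* Diagonalize $A_k$, with eigenvalues $a_i$. For fixed real $x$ and large $k$,
$$
\log\mathbb E\exp(xQ_k)=\sum_i\Big[\frac{x^2\ell_{k,i}^2}{2(1-2xa_i)}-xa_i-\tfrac12\log(1-2xa_i)\Big]
=\frac{x^2}2\big(|\ell_k|^2+2\operatorname{tr}A_k^2\big)(1+o(1)).\qquad\square
$$

*Proof of Lemma 1.* The vectors $\zeta_{ij}-\bar\zeta_j$ sum to zero within each site, which gives the first claim. The vectors $\mathbf a'_{ij}:=W_{ij}\mathbf a_{ij}$ are independent $N(0,\Sigma_j)$ and are independent of $(W,\zeta)$. Since $(S_j,T_j)^\top=(\nu_j,\mu_j)^\top+\sqrt n\,\bar{\mathbf a}'_j$, the second claim follows.

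The residuals $V_{ij}-\bar V_j$ are the centered versions of the independent $N(0,I_2)$ vectors $\mathbf a'_{ij}+\zeta_{ij}$. Their law is therefore free of the parameters. They are independent of the $\bar{\mathbf a}'_j$, because a Gaussian sample mean is independent of the deviations from it. Finally, $W$, the residuals and $(S,T)$ determine the data. $\square$

### A.2 Size results

*Proof of Theorem 1.* (i) Since $K\le|S|^2$, (F1) bounds the size by $\Pr(\chi^2_k>\chi^2_{p,\alpha})$. Conversely, take $\mu=0$ and independent $N(0,I_k)$ vectors $Z_1,\dots,Z_p$. For $a\in(0,1)$ put
$$
S=\sqrt{1-a^2}\,Z_1,\qquad T=a[Z_1,\dots,Z_p].
$$
The covariance has eigenvalues in $\{0,a^2,1\}$, so it lies below $I$. The vector $S$ is in the column space of $T$, so $K=(1-a^2)|Z_1|^2$. Let $a\downarrow0$.

(ii) Put $q:=|T|^2$ and $J:=|S|^2-K$. The statistic $LR$ is the larger root of $x^2-(|S|^2-q)x-qK=0$. Hence, for $x>0$,
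$$
LR>x\iff\frac Kx+\frac J{x+q}>1 .
$$
In particular $LR\ge K$. When $\nu=0$ and $\Sigma=I$, the conditional means of $K$ and $J$ given $T$ are $1$ and $k-1$. By Markov's inequality, the CLR critical value is at most $2/\alpha$ whenever $q\ge2k/\alpha$.

Now take $|\mu|^2=3k/\alpha$ and the row covariance
$$
\begin{pmatrix}1-\varepsilon_k/2&\varepsilon_k/2\\ \varepsilon_k/2&1-\varepsilon_k/2\end{pmatrix},
$$
whose eigenvalues are $1$ and $1-\varepsilon_k$. By Chebyshev's inequality,
$$
S^\top T=k\varepsilon_k/2+O_p(\sqrt k),\qquad q=k(3/\alpha+1-\varepsilon_k/2)+O_p(\sqrt k).
$$
So $q\ge2k/\alpha$ with probability tending to one, and $K=(S^\top T)^2/q\to\infty$ in probability. Both tests reject. $\square$

*Proof of Proposition 1.* The function $f(\nu,\mu):=\mathbb E_{\nu,\mu,I}\varphi$ is smooth. Fix a unit vector $v\in\mathbb R^{2k}$. By the heat equation, the derivative of $x\mapsto\mathbb E_{0,\mu,I-xvv^\top}\varphi$ at $x=0$ is $-\frac12v^\top\nabla^2f(0,\mu)v$. This function of $x$ equals $\alpha$ at zero and is at most $\alpha$ on $[0,1]$. Hence $\nabla^2f(0,\mu)\succeq0$.

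The $\mu\mu$ block of this Hessian vanishes because $f(0,\cdot)$ is constant. A positive semidefinite matrix with a zero diagonal block has zero off-diagonal blocks. Therefore $w:=\nabla_\nu f(0,\mu)$ does not depend on $\mu$, and the chain rule gives the result. $\square$

*Proof of Theorem 2.* Let $\nu=0$. Let $P$ be the projection on a $p$-dimensional subspace containing the columns of $\mu$. Consider the event
$$
\mathcal C:=\big\{|PS|<c,\quad\|PE\|<u,\quad\|[S,E]\|<R\big\}.
$$
It is a symmetric convex set in $(S,E)$. When $\Sigma=I$, the first inequality fails with probability $\alpha-\eta$. By (F2), each of the other two fails with probability at most $\eta/2$. By (F1), $\Pr(\mathcal C)\ge1-\alpha$ for every $\Sigma\preceq I$.

It remains to show that the test accepts on $\mathcal C$. There $|S|<R$, and the matrix $R^2I-[S,E]^\top[S,E]$ is positive semidefinite. For any unit $w\in\mathbb R^p$, this gives
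$$
(S^\top Ew)^2\le(R^2-|S|^2)(R^2-|Ew|^2)\le R^2(R^2-|S|^2).
$$
Also $S^\top\mu w=(PS)^\top(Tw-PEw)$, so $|S^\top\mu w|\le c(|Tw|+u)$. Adding the two bounds,
$$
|S^\top Tw|\le c|Tw|+cu+R\sqrt{R^2-|S|^2}.
$$
If $\sigma_{\min}(T)>0$, then $\sqrt K=\max_{|w|=1}|S^\top Tw|/|Tw|$. Hence (3) fails, which proves the first claim.

For the second claim, choose deterministic $p$-dimensional subspaces $\mathcal L_n$ containing the columns of $\mathbb E\bar G$. By compactness, it suffices to consider subsequences along which $\mathcal L_n$ converges. Put
$$
\mu_n:=\sqrt n\,\|\widehat\Psi\|^{-1/2}\widehat\Omega_{gg}^{-1/2}\,\mathbb E\bar G,\qquad E:=T-\mu_n,
$$
and let $P_n$ be the projection on $\widehat\Omega_{gg}^{-1/2}\mathcal L_n$. Then $P_n$ converges in probability to a deterministic projection $P$ of rank $p$.

By Slutsky's theorem, $(S,\operatorname{vec}E)\Rightarrow N(0,B\Omega B^\top)$, where $B$ is the limit of the linear map in (1). With $\Psi$ the limit of $\widehat\Psi$,
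$$
B\Omega B^\top\preceq B\Omega^+B^\top=\operatorname{diag}(I,\Psi/\|\Psi\|)\preceq I.
$$
The acceptance argument above is pathwise, so it applies with $(\mu_n,P_n)$. Since $\mathcal C$ is defined by strict inequalities between continuous functions, the portmanteau theorem completes the proof. $\square$

### A.3 Separation rates

*Proof of Theorem 3(i).* Because $\Sigma\preceq I$, we have $\operatorname{Var}|e|^2\le2k$, $\operatorname{Var}(e^\top E)\le k$ and $\mathbb E|E|^2\le k$. Also $\mathbb E|e|^2\ge k-\omega$, and $|\mathbb E\,e^\top E|\le\sqrt{k\omega}$ by (2). Let $L:=\sqrt{12/\gamma}$. By the Chebyshev and Markov inequalities, the following six bounds hold together with probability at least $1-\gamma$:
$$
|e^\top\nu|\le LH,\qquad|E^\top\nu|\le LH,\qquad|e^\top\mu|\le LM,\qquad|E|\le L\sqrt k,
$$
$$
|e|^2\ge k-\omega-L\sqrt k,\qquad|e^\top E|\le\sqrt{k\omega}+L\sqrt k .
$$
Work on this event. The constants $C_1,C_2,C_3$ below depend only on $(\alpha,\eta,\gamma)$. Since $R^2-k=O(\sqrt k)$ and $\Delta\ge1$,
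$$
R^2-|S|^2\le(R^2-k)+\omega+L\sqrt k+2LH-H^2\le C_1\Delta-H^2/2 .
$$
Hence the test rejects if $H^2>2C_1\Delta$.

Suppose instead that $H^2\le2C_1\Delta$ and $|S|\le R$. Then
$$
c(|T|+u)+R\sqrt{R^2-|S|^2}\le C_2\big(M+\sqrt{k\Delta}\big),
$$
while
$$
|S^\top T|\ge HM-LM-LH-\sqrt{k\omega}-L\sqrt k\ge HM-C_3\big(M+\sqrt{k\Delta}\big).
$$
So (3) holds if $H>(C_2+C_3)(1+\sqrt{k\Delta}/M)$. Since $M\ge m$, any $C_0>\max\{\sqrt{2C_1},\,C_2+C_3\}$ suffices. $\square$

If $\Sigma=I$ is known, the AR and K tests can each be run at level $\alpha/2$ without correction. The same bounds then give the separation $\min\{k^{1/4},1+\sqrt k/m\}$ shown in the table.

*Proof of Theorem 3(ii).* Let $\rho_1:=\min\{\sqrt\Delta,\sqrt{k\Delta}/m\}$. Then $\rho^\star\le2\max\{1,\rho_1\}$. It is therefore enough to prove the claim for a small constant $\rho$, and for $\rho$ a small multiple of $\rho_1$.

For the first case, fix $\mu$ with $|\mu|=m$ and take $\Sigma=I$. The laws with $\nu=0$ and $|\nu|=\rho$ are within total variation distance $\rho/2$, by Pinsker's inequality. Take $\rho=\gamma$.

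For the second case, we may assume $m\ge\sqrt k$. Indeed, lowering $m$ below $\sqrt k$ enlarges the class and leaves $\rho_1$ unchanged. Set
$$
\vartheta:=\frac{\gamma^2}{12},\qquad\kappa^2:=\frac\gamma{10},\qquad\rho:=\kappa\vartheta\frac{\sqrt{k\Delta}}m,\qquad\delta:=\frac\rho m,\qquad\tau^2:=\frac{m^2}{\vartheta k}\ge1,
$$
$$
y:=\delta\tau^2=\kappa\sqrt{\Delta/k},\qquad w:=\frac\omega{2k},\qquad x:=\max\{w-\delta^2\tau^2,\ 2y^2\}.
$$
Since $\Delta\le2k$, we have $\delta^2\tau^2\le y^2\le1/4$ and $x\le1/2$.

Define two mixtures.

- Under $\mathbb P$, draw $\mu\sim N(0,\tau^2I)$, put $\nu=\delta\mu$, and use the row covariance $\operatorname{diag}(1-w,1)$.
- Under $\mathbb Q$, draw $\mu\sim N(0,(\tau^2+\frac12)I)$, put $\nu=0$, and use the row covariance $\begin{pmatrix}1-x&y\\y&1/2\end{pmatrix}$.

The last matrix lies between $0$ and $I_2$, because $(1-x)/2\ge y^2$ and $x/2\ge y^2$. Thus every valid test has $\mathbb E_{\mathbb Q}\varphi\le\alpha$.

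Under both mixtures the pairs $(S_j,T_j)$ are i.i.d. centered Gaussian, with $\operatorname{Var}T_j=1+\tau^2$ and $\operatorname{Cov}(S_j,T_j)=y$. Only the conditional variance of $S_j$ given $T_j$ differs. Under $\mathbb Q$ it is
$$
s_0^2=1-x-\frac{y^2}{1+\tau^2}\ge\frac14 .
$$
Under $\mathbb P$ it is $s_0^2+D$, where
$$
0\le D=x-w+\delta^2\tau^2\le(3y^2-w)_+\le\frac{3\kappa^2}{\sqrt k}.
$$
The last step uses $3\kappa^2\le1/2$. Consequently
$$
\operatorname{KL}(\mathbb P\,\|\,\mathbb Q)=\frac k2\Big[\frac D{s_0^2}-\log\Big(1+\frac D{s_0^2}\Big)\Big]\le\frac{kD^2}{4s_0^4}\le36\kappa^4 .
$$
Pinsker's inequality gives $\mathbb E_{\mathbb P}\varphi\le\alpha+\gamma/2$.

Under $\mathbb P$, the parameter belongs to $\mathcal A(m,\rho,\omega)$ whenever $|\mu|\ge m$. By Chernoff's bound, the complementary event has probability
$$
\Pr(\chi^2_k<\vartheta k)\le\big(\vartheta\exp(1-\vartheta)\big)^{k/2}\le\sqrt{3\vartheta}=\gamma/2 .
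$$
Hence the infimum of the power over the class is at most $\alpha+\gamma$. $\square$

### A.4 The envelope

*Proof of Theorem 4, upper bound.* First let $0<r<\infty$. Fix $\varepsilon>0$ and $b\in\mathbb R$, and put
$$
h':=(1+\varepsilon)h,\qquad r':=(1+\varepsilon)^2r,\qquad\tau:=\frac{(1+\varepsilon)m_k}{\sqrt k},\qquad\delta:=\frac h{m_k},\qquad a:=\frac{b\tau}{\sqrt k}.
$$
Then $\tau\to\infty$, $\delta\tau\sqrt k=h'$ and $\sqrt k\,a^2\to r'b^2$. For large $k$, define two mixtures.

- Under $\mathbb P$, draw $\mu\sim N(0,\tau^2I)$ and put $\nu=\delta\mu$, $\Sigma=I$. The parameter lies in $\mathcal H(m_k,h)$ with probability tending to one.
- Under $\mathbb Q$, draw $\mu\sim N(0,(1+\tau^2-a^2)I)$ and put $\nu=0$. Use the row covariance $vv^\top$, where $v=(\sqrt{1-a^2},a)^\top$ is a unit vector.

In both cases $T\sim N(0,(1+\tau^2)I)$. Given $T$, the law of $S$ is $N(\beta_1T,s_1^2I)$ under $\mathbb P$ and $N(\beta_0T,s_0^2I)$ under $\mathbb Q$, where
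$$
\beta_1=\frac{\delta\tau^2}{1+\tau^2},\qquad s_1^2=1+\frac{\delta^2\tau^2}{1+\tau^2},\qquad
\beta_0=\frac{a\sqrt{1-a^2}}{1+\tau^2},\qquad s_0^2=(1-a^2)\Big(1-\frac{a^2}{1+\tau^2}\Big).
$$
Put $\varrho:=s_0^2/s_1^2$ and $\ell:=(\beta_1-\beta_0)T/s_1$. Since $\delta^2=O(k^{-3/2})$ and $|T|/(\tau\sqrt k)\to_p1$,
$$
\sqrt k\,(1-\varrho)\to r'b^2,\qquad|\ell|^2\to_p(h'-b)^2 .
$$
Under $\mathbb Q$, the vector $\xi:=(S-\beta_0T)/s_0$ is standard normal and independent of $T$. The likelihood ratio $\mathcal R:=d\mathbb P/d\mathbb Q$ satisfies
$$
\log\mathcal R=\frac{1-\varrho}2\big(|\xi|^2-k\big)+\sqrt\varrho\,\ell^\top\xi-\frac{|\ell|^2}2+\frac k2(\log\varrho+1-\varrho).
$$
Lemma 2, applied conditionally on $T$, gives $\log\mathcal R\Rightarrow N(-d_b^2/2,\,d_b^2)$, with $d_b^2:=(h'-b)^2+r'^2b^4/2$.

For any valid test and any $x>0$,
$$
\mathbb E_{\mathbb P}\varphi\le x\,\mathbb E_{\mathbb Q}\varphi+\mathbb E_{\mathbb Q}(\mathcal R-x)_+\le x\alpha+1-\mathbb E_{\mathbb Q}\min\{\mathcal R,x\}.
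$$
Take $x=\exp(d_bz_\alpha-d_b^2/2)$. The last expectation converges to $x\alpha+\Phi(z_\alpha-d_b)$. Hence $\limsup\pi_k\le\Phi(d_b-z_\alpha)$. Let $\varepsilon\downarrow0$ and minimize over $b$.

The case $r=0$ follows because $\pi_k$ is nondecreasing in $m$ and $d(h,r)\to0$ as $r\downarrow0$. For $r=\infty$, the Neyman–Pearson lemma with $\mu$ fixed and $\Sigma=I$ gives $\pi_k\le\Phi(h-z_\alpha)$. $\square$

*Proof of Theorem 4, attainment.* For $r=0$ use the constant test $\varphi\equiv\alpha$. Otherwise fix $\sigma>0$ and $\alpha'\in(0,\alpha)$, and put
$$
s:=\sigma k^{1/4},\qquad F:=2S^\top T+s(|S|^2-k),\qquad v:=\sqrt{4M^2+2s^2k},\qquad\hat v:=\sqrt{4|T|^2+2s^2k}.
$$
Consider the test that rejects when $F>k/s+z_{\alpha'}\hat v$. We have $|\hat v-v|\le2|E|$ and $v\ge s\sqrt{2k}$. So $\hat v/v\to_p1$ along every sequence of parameters.

*Validity.* Under the null,
$$
\mathbb EF=-s\operatorname{tr}\Lambda_{SS}-2\operatorname{tr}\Lambda_{ST}\le s^{-1}\operatorname{tr}\Lambda_{TT}\le k/s,
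$$
because $\Lambda\succeq0$. The linear part of $F$ is $2e^\top\mu$, with variance at most $4M^2$. The quadratic part in $(e,E)$ has matrix
$$
B_s=\begin{pmatrix}sI&I\\I&0\end{pmatrix},\qquad\|B_s\|\le s+1=o(v),\qquad\operatorname{tr}B_s^2=k(s^2+2).
$$
Replacing $B_s$ by $\Sigma^{1/2}B_s\Sigma^{1/2}$ increases neither quantity. By Lemma 2, every sequence of null parameters has a subsequence along which $(F-\mathbb EF)/v$ converges to a centered normal law with variance at most one. Since $z_{\alpha'}>0$, the size has limit superior at most $\alpha'$. The test is therefore valid for all large $k$.

*Power.* Along any sequence in $\mathcal H(m_k,h)$,
$$
F=2HM+sH^2+\big[2e^\top\mu+2e^\top E+s(|e|^2-k)\big]+2(se+E)^\top\nu .
$$
By Lemma 2, the bracket divided by $v$ converges to $N(0,1)$. The last term is $H\cdot o_p(v)$. The ratio $M/v$ is bounded away from zero, and $H\ge h$. The power is therefore at least
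$$
\Phi\Big(\frac{2hM-k/s}{\sqrt{4M^2+2s^2k}}-z_{\alpha'}\Big)-o(1).
$$
The fraction is increasing in $M$, so $M$ may be replaced by $m_k$.

If $r=\infty$, the fraction tends to $h$. If $0<r<\infty$, it tends to $(2h\sqrt r-1/\sigma)/\sqrt{4r+2\sigma^2}$. The minimizer $b>0$ in the definition of $d(h,r)$ solves $h-b=r^2b^3$. With $\sigma=1/(b\sqrt r)$, the limit equals
$$
rb^2\sqrt{(1+2r^2b^2)/2}=d(h,r).
$$
Let $\alpha'\uparrow\alpha$. $\square$

*Proof of Corollary 1.* Suppose $m_k^2/k^{3/2}\to\infty$. Choose $\eta_k\to0$ so that the corresponding $t_k$ satisfies $t_k=O(\sqrt k)$ and $t_k=o(m_k^2/k^{3/2})$. Along any sequence in $\mathcal H(m_k,h)$, the variable $|S|^2$ is stochastically larger than $\chi^2_k$, and $|T|/M\to_p1$. On $\{|S|\le R\}$, the correction in (3) is therefore $O_p(k^{3/4}t_k^{1/2}/m_k)=o_p(1)$. Also $c\to z_{\alpha/2}$.

Given $T$, the variable $S^\top T/|T|$ is normal with unit variance. Its mean is $H\mu^\top T/(M|T|)$, and $\mu^\top T/(M|T|)\to_p1$. Since $H\ge h$, the test is efficient.

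Conversely, suppose $m_k^2/k^{3/2}\to r<\infty$ along a subsequence. For every fixed $b$, we have $d(h,r)\le h-b+o(1)$ as $h\to\infty$. Thus $d(h,r)-z_\alpha<h-z_{\alpha/2}$ for large $h$, and Theorem 4 rules out efficiency. $\square$

*Proof of Corollary 2.* Let $\psi$ be the test. By Lemma 1, $\varphi(S,T):=\mathbb E[\psi\mid S,T]$ does not depend on the parameters. Every population drawn with $\nu=0$ satisfies the null. Hence $\varphi$ has null rejection probability at most $\alpha$ for every $\mu$ and every row covariance between $0$ and $I_2$. Its power equals the average power of $\psi$. The proofs of Theorem 3(ii) and of the upper bound in Theorem 4 use only distributions of this form, so they apply to $\varphi$. $\square$
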